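\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Lr}{L^2_{r,0}(\T)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Long time behavior of a damped Benjamin--Ono equation:\\
a short proof through the explicit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gassot proved that if the Benjamin--Ono equation on the torus is damped on the modes $\cos$ and $\sin$, then each trajectory is relatively compact in $L^2$, and its limit points share the same actions, no two consecutive of which are nonzero. We give a short proof of this theorem. G\'erard's explicit formula implies that the Fourier transform of the spectral shift function of the Lax operator converges as $t\to+\infty$, and L\'evy's continuity theorem then gives both the convergence of the actions and the compactness. We also construct the flow and recover the uniform $H^s$ bounds for $s<\frac32$. The equation is never written in Birkhoff coordinates.
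\end{abstract}

\tableofcontents

\section{Introduction}

We study real-valued solutions with zero mean, on $\T=\R/2\pi\Z$, of the equation
\begin{equation}\tag{BO-$\alpha$}\label{eq:damped}
\partial_t u+\alpha\big(\langle u|\cos\rangle\cos+\langle u|\sin\rangle\sin\big)=H\partial_{xx}u-\partial_x(u^2).
\end{equation}
Here $\alpha>0$, $H$ is the Fourier multiplier with symbol $-i\operatorname{sgn}(n)$, and $\langle f_1|f_2\rangle=\frac1{2\pi}\int_0^{2\pi}f_1\overline{f_2}\d x$. We write $\|\cdot\|$ for the associated norm, and $\Lr$ for the real functions with zero mean in $L^2(\T)$.

The case $\alpha=0$ is the Benjamin--Ono equation, which we call (BO). G\'erard and Kappeler~\cite{GK} integrated it by means of a homeomorphism $\Phi:u\mapsto(\zeta_n(u))_{n\ge1}$ defined on $\Lr$, the Birkhoff map. The actions $\gamma_n=|\zeta_n|^2$ are conserved by (BO). The damping sets them in motion, and the only evident a priori information is the identity
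\begin{equation}\label{eq:energy}
\|u(t)\|^2+2\alpha\int_0^t|a(t')|^2\d t'=\|u_0\|^2,\qquad a(t):=\langle u(t)|e^{ix}\rangle .
\end{equation}
This does not by itself prevent part of the $L^2$ norm from escaping to high frequencies. Gassot~\cite{Ga} proved that no such escape occurs, and described the limit points. Our purpose is to give a simpler proof of her results.

\subsection{Main results}

The three theorems below are due to Gassot~\cite[Theorems 1.1--1.3]{Ga}. The first one provides the flow.

\begin{thm}[Global well-posedness]\label{thm:GWP}
Each smooth $u_0\in\Lr$ generates a unique smooth solution of~\eqref{eq:damped} on $\R_+$. For every $T>0$, the resulting solution map extends uniquely to a continuous map $\Lr\to C([0,T],\Lr)$. Its trajectories satisfy~\eqref{eq:energy} and solve~\eqref{eq:damped} in the sense of distributions. If $u_0^j\rightharpoonup u_0$ in $\Lr$, then $u^j(t)\rightharpoonup u(t)$ uniformly for $t\in[0,T]$.
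\end{thm}

A \emph{solution} will mean a trajectory of this flow, as in~\cite[Definition 1]{GKT} for (BO). The flow of~\cite{Ga} is continuous and contains the smooth solutions, so it is the same flow. In~\cite{Ga}, uniqueness is derived from a system in Birkhoff coordinates and is stated among distributional solutions in $C([0,T],\Lr)$. We neither prove nor use that form of uniqueness.

The main theorem is the following.

\begin{thm}[Weak limit points]\label{thm:main}
Let $u$ be a solution of~\eqref{eq:damped} with $u_0\in\Lr$. There is a sequence $(\gamma_n^\infty)_{n\ge1}$ such that, whenever $t_k\to+\infty$ and $u(t_k)\rightharpoonup v_0$ in $\Lr$, the following holds.
\begin{enumerate}
\item The solution $v$ of \textup{(BO)} issued from $v_0$ satisfies $\langle v(\tau)|e^{ix}\rangle=0$ for every $\tau\in\R$. For an arbitrary $v_0\in\Lr$, this property is equivalent to
\[
\zeta_n(v_0)\zeta_{n+1}(v_0)=0\quad\text{for every }n\ge0,\qquad\text{where }\zeta_0:=1 .
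\]
\item $|\zeta_n(v_0)|^2=\gamma_n^\infty$ for every $n\ge1$.
\item $\|u(t_k)-v_0\|\to0$.
\end{enumerate}
\end{thm}

Finally, additional regularity persists uniformly in time.

\begin{thm}[Higher-order Sobolev norms]\label{thm:Hs}
If $0\le s<\frac32$ and $u_0\in H^s(\T)\cap\Lr$, then $\sup_{t\ge0}\|u(t)\|_{H^s}$ is bounded in terms of $\alpha$, $s$ and $\|u_0\|_{H^s}$ only.
\end{thm}

\subsection{Earlier work on damped equations of Benjamin--Ono type}

Equation~\eqref{eq:damped} is modeled on the damped Szeg\H{o} equation of G\'erard and Grellier~\cite{GG}, for which compactness can fail. Spatially localized dampings of (BO) were studied by Laurent, Linares and Rosier~\cite{LLR}, and controls acting on $\cos$ and $\sin$ by Zhao~\cite{Zh}.

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one in~\cite{Ga}. It first computes the differential of $\Phi$ in the directions $\cos$ and $\sin$, and estimates the resulting infinite system of ODEs. It then shows that $\sum_n\gamma_n\gamma_{n+1}$ is integrable in time, by integrating quartic interactions by parts. Finally it recovers the $L^2$ norm from the asymptotics of a generating function. For Theorem~\ref{thm:Hs}, interactions of degree six and eight have to be analyzed as well. None of these steps is needed here, and we invoke no result of~\cite{Ga}. We do keep three of its ideas: the coefficients $m_n$ below, which decompose $a$ and govern the motion of the eigenvalues; the proof of the equivalence in point~1; and the use of weighted sums of actions to control Sobolev norms.

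Our main tool is G\'erard's explicit formula for (BO)~\cite{Ge}, which appeared after~\cite{Ga}. Section~\ref{sec:flow} adapts its proof to~\eqref{eq:damped}, with the choice of Lax pair advocated by Killip, Laurens and Vi\c{s}an~\cite{KLV}. The idea of building an $L^2$ flow by passing to the limit in such a formula was used by Badreddine~\cite{Ba} for the Calogero--Sutherland equation. Spectral shift functions go back to Lifshitz and Krein, and Moll~\cite{Mo} used them for (BO) with a different pair of operators.

\subsection{Equation for the spectral shift function}

The eigenvalues of the Lax operator are encoded in a function $\xi_u\ge0$ on $\R$, of total mass $\|u\|^2$. Let $F(t,\tau)$ be the first Fourier coefficient, at time $\tau$, of the \emph{undamped} solution issued from $u(t)$. We shall see that the Fourier transform of $\xi_{u(t)}$ obeys
\begin{equation}\label{eq:intro}
\frac{\mathrm d}{\mathrm dt}\int_\R e^{i\tau\nu}\xi_{u(t)}(\nu)\d\nu
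=-\alpha\Big(\overline{a(t)}\,F(t,\tau)+a(t)\,\overline{F(t,-\tau)}\Big).
\end{equation}
The damping term has size $|a|$, and the explicit formula turns this into the estimate
\[
F(t,\tau)=a(t+\tau)+O\Big((1+|\tau|)\Big|\int_t^{t+\tau}|a|\Big|\Big).
\]
Since $a\in L^2(\R_+)$, the right-hand side of~\eqref{eq:intro} is integrable in time, and its integral is continuous at $\tau=0$. By L\'evy's theorem, $\xi_{u(t)}$ converges with no loss of mass. Convergence is point~2 of Theorem~\ref{thm:main}, and the absence of loss of mass is point~3.

\subsection{Plan of the paper}

Section~\ref{sec:structure} proves the two formulas above for smooth solutions. Section~\ref{sec:flow} constructs the flow and extends them to it. Theorem~\ref{thm:main} is proved in Section~\ref{sec:limit}, which uses nothing from Section~\ref{sec:flow} except this extension and the identity~\eqref{eq:energy} with the accompanying Lipschitz bound on $a$. Theorem~\ref{thm:Hs} is proved in Section~\ref{sec:Hs}.

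Throughout, $R$ is an upper bound for $\|u_0\|$. The constants in $C$, $O(\cdot)$ and $\simeq$ depend only on $\alpha$, $R$ and the Sobolev exponents involved.

\section{Structure of the equation}\label{sec:structure}

\subsection{Spectral data}

Let $\Pi$ be the orthogonal projector onto the Hardy space $L^2_+$ of functions with nonnegative frequencies, and let $H^s_+=H^s\cap L^2_+$. Set $T_wf=\Pi(wf)$, $S=T_{e^{ix}}$ and $D=-i\partial_x$. For $u\in\Lr$, the Lax operator $L_u=D-T_u$ is self-adjoint on $L^2_+$, with domain $H^1_+$. Since $\|T_uf\|\le\|u\|\|f\|_{L^\infty}$ and $\|f\|_{L^\infty}^2\le C\|f\|\|f\|_{H^1}$,
\begin{equation}\label{eq:graph}
\|L_uf\|+\|f\|\simeq\|f\|_{H^1}\qquad\text{uniformly for }\|u\|\le R .
\end{equation}
We use the following facts from~\cite[Section 2 and Proposition 3.1]{GK}.
\begin{itemize}
\item[(L1)] $L_u$ has an orthonormal basis of eigenfunctions $(f_n)_{n\ge0}$, with simple eigenvalues $\lambda_0<\lambda_1<\cdots$ which are conserved by (BO). The actions are the gaps $\gamma_n=\lambda_n-\lambda_{n-1}-1$, and
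\[
\lambda_n=n-\sum_{k>n}\gamma_k,\qquad\|u\|^2=2\sum_{k\ge1}k\gamma_k .
\]
\item[(L2)] $L_uSf_n=(\lambda_n+1)Sf_n-\langle Sf_n|u\rangle\un$.
\item[(L3)] $\langle f_0|\un\rangle\ne0$. For $n\ge1$, the conditions $\gamma_n=0$, $\langle f_n|\un\rangle=0$ and $\langle u|Sf_{n-1}\rangle=0$ are equivalent.
\end{itemize}

It is convenient to work with $\Lambda_u:=2L_u+1$, whose eigenvalues are $\nu_n:=2\lambda_n+1$. By (L1), $0\le 2n+1-\nu_n\le\|u\|^2$. The \emph{spectral shift function} is
\[
\xi_u(\nu):=\#\{n\ge0:\nu_n\le\nu\}-\#\{n\ge0:2n+1\le\nu\}=\sum_{n\ge0}\un_{[\nu_n,\,2n+1)}(\nu).
\]
The measure $\xi_u\d\nu$ determines the eigenvalues, hence the actions. By (L1) again,
\begin{equation}\label{eq:mass}
\xi_u\ge0,\qquad\int_\R\xi_u=2\sum_{n\ge0}\sum_{k>n}\gamma_k=\|u\|^2 .
\end{equation}

Next, set
\begin{equation}\label{eq:m}
m_n(u):=\langle S^*\Pi u|f_n\rangle\langle f_n|\un\rangle=\langle f_n|Sf_n\rangle .
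\end{equation}
The second equality is obtained by pairing (L2) with $f_n$. The Cauchy--Schwarz inequality and (L3) give
\begin{equation}\label{eq:mprop}
\sum_{n\ge0}|m_n|\le\|u\|,\qquad\qquad m_n=0\iff\zeta_n\zeta_{n+1}=0 .
\end{equation}
Finally, for $\tau\in\R$, set
\begin{equation}\label{eq:F}
F_\tau(u):=\langle e^{i\tau\Lambda_u}S^*\Pi u|\un\rangle=\sum_{n\ge0}m_ne^{i\tau\nu_n}.
\end{equation}
In particular $F_0(u)=\langle u|e^{ix}\rangle$. For the first Fourier coefficient, the explicit formula~\cite[Theorem 3 and Remark 1]{Ge} states that the solution $v$ of (BO) issued from $v_0\in\Lr$ satisfies
\begin{equation}\label{eq:explicit}
\langle v(\tau)|e^{ix}\rangle=F_\tau(v_0),\qquad\tau\in\R .
\end{equation}

\begin{lem}\label{lem:weak}
If $u_j\rightharpoonup u$ in $\Lr$, then $e^{i\tau\Lambda_{u_j}}\to e^{i\tau\Lambda_u}$ strongly for each $\tau$, and $\nu_n$, $m_n$, $F_\tau$ converge to their values at $u$. Moreover $\int\varphi\,\xi_{u_j}\to\int\varphi\,\xi_u$ for every $\varphi\in C_c(\R)$.
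\end{lem}

\begin{proof}
Fix $\kappa$ large. By (L1) and~\eqref{eq:graph}, the resolvents $Q_j=(L_{u_j}+\kappa)^{-1}$ and $Q=(L_u+\kappa)^{-1}$ are positive and uniformly bounded from $L^2_+$ to the algebra $H^1$. Hence
\[
|\langle(Q_j-Q)f|f'\rangle|=|\langle(u_j-u)Qf|Q_jf'\rangle|\le C\|u_j-u\|_{H^{-1}}\|f\|\|f'\| ,
\]
and $Q_j\to Q$ in norm. The eigenvalues and eigenprojectors therefore converge, and the unitary groups converge strongly~\cite[Section VIII.7]{RS}. The claims on $m_n=\langle f_n|Sf_n\rangle$ and $F_\tau=\langle S^*\Pi u|e^{-i\tau\Lambda_u}\un\rangle$ follow. For the last claim, only boundedly many of the intervals $[\nu_n(u_j),2n+1)$ meet the support of $\varphi$.
\end{proof}

\subsection{Evolution of the spectral data}

With $X(u):=H\partial_{xx}u-\partial_x(u^2)$, equation~\eqref{eq:damped} reads
\[
\partial_tu=X(u)-g,\qquad g(t):=\alpha\Re\big(a(t)e^{ix}\big),\qquad T_g=\frac\alpha2\big(aS+\overline aS^*\big).
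\]
For a smooth solution, pairing with $u$ gives~\eqref{eq:energy}, and pairing with $e^{ikx}$ then gives
\begin{equation}\label{eq:lip}
|\widehat u(t,k)-\widehat u(t',k)|\le Ck^2|t-t'| .
\end{equation}
Along a solution we write $\nu_n(t)$ and $m_n(t)$, and $F(t,\tau):=F_\tau(u(t))$.

\begin{prop}\label{prop:key}
Let $u$ be a smooth solution of~\eqref{eq:damped} on $\R_+$. For $t\ge0$ and $t+\tau\ge0$,
\begin{gather}
\nu_n(t)=\nu_n(0)+2\alpha\int_0^t\Re(\overline a\,m_n)\d t',\label{eq:nu}\\
|F(t,\tau)-a(t+\tau)|\le\alpha(1+2R|\tau|)\Big|\int_t^{t+\tau}|a(t')|\d t'\Big| .\label{eq:shadow}
\end{gather}
\end{prop}

\begin{proof}
The simple eigenvalue $\nu_n$ has differential $\mathrm d\nu_n[u].w=-2\langle T_wf_n|f_n\rangle$, which vanishes for $w=X(u)$ by (L1). Thus $\dot\nu_n=2\langle T_gf_n|f_n\rangle=2\alpha\Re(\overline a\,m_n)$ by~\eqref{eq:m}.

The function $(\tau,u)\mapsto F_\tau(u)$ is $C^1$ for the $L^\infty$ topology on $u$. Indeed, $\partial_\tau F_\tau(u)=i\langle e^{i\tau\Lambda_u}S^*\Pi u|\Lambda_u\un\rangle$, and Duhamel's formula gives
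\begin{equation}\label{eq:dF}
\mathrm dF_\tau[u].w=\langle e^{i\tau\Lambda_u}S^*\Pi w|\un\rangle-2i\int_0^\tau\langle e^{i(\tau-\sigma)\Lambda_u}T_we^{i\sigma\Lambda_u}S^*\Pi u|\un\rangle\d\sigma .
\end{equation}
Along a smooth solution $v$ of (BO), we have $F_\tau(v(t))=F_{\tau+t}(v(0))$ by~\eqref{eq:explicit}. Differentiating at $t=0$ yields $\mathrm dF_\tau[u].X(u)=\partial_\tau F_\tau(u)$ for every smooth $u$. So, if we set $G(t,\tau):=\mathrm dF_\tau[u(t)].g(t)$, the chain rule gives
\[
\frac{\mathrm d}{\mathrm d\sigma}F(t+\sigma,\tau-\sigma)=-G(t+\sigma,\tau-\sigma).
\]
Integrating from $0$ to $\tau$, we obtain the nonlinear variation of constants formula
\begin{equation}\label{eq:transport}
F(t,\tau)=a(t+\tau)+\int_0^\tau G(t+\sigma,\tau-\sigma)\d\sigma .
\end{equation}
Since $\|g\|_{L^\infty}=\alpha|a|$, formula~\eqref{eq:dF} shows that $|G(t,\tau)|\le\alpha(1+2R|\tau|)|a(t)|$. This proves~\eqref{eq:shadow}.
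\end{proof}

\begin{cor}\label{cor:trace}
For every bounded continuous function $\varphi$ on $\R$,
\begin{equation}\label{eq:trace}
\int_\R\varphi\,\xi_{u(t)}=\int_\R\varphi\,\xi_{u_0}-2\alpha\int_0^t\sum_{n\ge0}\varphi(\nu_n)\Re(\overline a\,m_n)\d t' .
\end{equation}
\end{cor}

\begin{proof}
Write $\int\varphi\,\xi_u=\sum_n\int_{\nu_n}^{2n+1}\varphi$ and apply~\eqref{eq:nu} to each term. The sum and the time integral commute because $\sum_n|m_n|\le R$.
\end{proof}

\section{Flow map}\label{sec:flow}

In this section we prove Theorem~\ref{thm:GWP}, together with the following statement.

\begin{prop}\label{prop:rough}
Formulas~\eqref{eq:lip}, \eqref{eq:nu}, \eqref{eq:shadow} and~\eqref{eq:trace} hold for all solutions with data in $\Lr$.
\end{prop}

For smooth $u$, let $B_u=i(T_{|D|u}-T_u^2)$. By~\cite[Theorem 2 and Lemma 1]{Ge},
\[
[B_u,L_u]=-T_{X(u)},\qquad[S^*,B_u]=i\big((L_u+1)^2S^*-S^*L_u^2\big).
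\]
Also $L_u\un=-\Pi u$ and $B_u\un=-iL_u^2\un$. The operator $P_u:=B_u+iL_u^2$ is skew-adjoint with domain $H^2_+$. Along a smooth solution of~\eqref{eq:damped}, the preceding identities become
\begin{equation}\label{eq:lax}
\partial_tL_u=[P_u,L_u]+T_g,\qquad P_u\un=0,\qquad[S^*,P_u]=i\Lambda_uS^* .
\end{equation}

\subsection{Smooth solutions}

The damping is a bounded linear operator on every $H^s$. Therefore the classical energy method (see~\cite{ABFS}) gives, for smooth data, a unique smooth solution, which continues as long as its $H^2$ norm stays bounded. By~\eqref{eq:lax},
\[
\partial_t(L_u^k\un)=P_uL_u^k\un+\sum_{j=0}^{k-1}L_u^jT_gL_u^{k-1-j}\un ,
\]
so $\|L_u^k\un\|$ grows at a rate at most equal to the norm of the last sum.

For $k=2$, this norm is at most $C$ by~\eqref{eq:graph}. Thus $\|L_u\Pi u\|$, and with it $\|u\|_{H^1}$, is bounded on bounded time intervals. As $H^1$ is an algebra, \eqref{eq:graph} then shows that $\|L_u^2f\|+\|f\|$ is equivalent to $\|f\|_{H^2}$, uniformly on such intervals. The sum for $k=3$ is therefore bounded there, and so are $\|L_u^2\Pi u\|$ and $\|u\|_{H^2}$. Hence smooth solutions exist on $\R_+$.

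\subsection{Weak sequential continuity of the flow map}

Let $u$ be a smooth solution. The skew-adjoint operators $P_{u(t)}$ have a common domain and depend smoothly on $t$. By Kato's theorem~\cite[Theorem X.70]{RS}, there are unitary operators $U(t)$, preserving $H^2_+$, such that $U'=P_{u(t)}U$ on $H^2_+$ and $U(0)=\mathrm{Id}$. Set
\[
K(t):=U^*L_{u(t)}U-L_{u_0},\qquad\Sigma(t):=U^*S^*U .
\]
Testing against vectors of $H^2_+$, we deduce from~\eqref{eq:lax} that $U\un=\un$, $K'=U^*T_gU$ and $\Sigma'=i(\Lambda_{u_0}+2K)\Sigma$. Moreover $U^*\Pi u=-U^*L_uU\un=\Pi u_0-K\un$. Therefore
\begin{equation}\label{eq:coef}
\widehat u(t,k)=\langle(S^*)^k\Pi u|\un\rangle=\big\langle\Pi u_0-K(t)\un\,\big|\,(\Sigma(t)^*)^k\un\big\rangle,\qquad k\ge0,
\end{equation}
and $(K,\Sigma)$ solves the closed system
\begin{equation}\label{eq:system}
\begin{aligned}
K(t)&=\frac\alpha2\int_0^t\big(a\Sigma^*+\overline a\,\Sigma\big)\d t',\qquad a=\langle\Pi u_0-K\un|\Sigma^*\un\rangle,\\
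\Sigma(t)&=e^{it\Lambda_{u_0}}S^*+2i\int_0^te^{i(t-t')\Lambda_{u_0}}K(t')\Sigma(t')\d t' .
\end{aligned}
\end{equation}

This system involves only bounded operators, and it makes sense for every $u_0\in\Lr$ with $\|u_0\|\le R$. Recall that operators converge $*$-strongly if they and their adjoints converge strongly. On bounded sets, this convergence is stable under products. Consider the $*$-strongly continuous pairs $(K,\Sigma)$ on $[0,T_0]$ with $\|K(t)\|\le1$ and $\|\Sigma(t)\|\le2$. They form a complete metric space for the supremum of the operator norms. For $T_0=T_0(\alpha,R)$ small, the right-hand side of~\eqref{eq:system} is a $\frac12$-contraction of this space. For smooth $u_0$, its fixed point is the pair above, since that pair satisfies $\|K(t)\|\le\alpha Rt$ and $\|\Sigma(t)\|=1$.

Let $u_0^j\rightharpoonup u_0$ with $\|u_0^j\|\le R$, and start the Picard iteration at $(0,0)$. By induction, Lemma~\ref{lem:weak} and dominated convergence, each iterate for $u_0^j$ converges $*$-strongly, at each time, to the corresponding iterate for $u_0$. The iterates approach the fixed points uniformly in $j$, so the fixed points converge $*$-strongly too. Consequently, \emph{the right-hand side of~\eqref{eq:coef} is a weakly sequentially continuous function of $u_0$.}

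Approximating $u_0$ by its Fourier truncations, we see that~\eqref{eq:coef} defines $u(t)\in\Lr$, with $\|u(t)\|\le\|u_0\|$, for $0\le t\le T_0$. The map $u_0\mapsto u(t)$ is weakly sequentially continuous from the ball of radius $R$ to itself, so we can compose such maps to reach every $t\ge0$. The resulting flow extends the smooth one, and by density it does not depend on $R$. Estimate~\eqref{eq:lip} passes to the limit. It shows that trajectories are weakly continuous, and that the weak convergence $u^j(t)\rightharpoonup u(t)$ is locally uniform in $t$.

\subsection{Global well-posedness}

\begin{proof}[Proof of Proposition~\ref{prop:rough} and Theorem~\ref{thm:GWP}]
Apply~\eqref{eq:nu} and~\eqref{eq:shadow} to the solutions issued from the Fourier truncations of $u_0$. By Lemma~\ref{lem:weak} and dominated convergence, both formulas pass to the limit. The proof of Corollary~\ref{cor:trace} then applies unchanged. This proves Proposition~\ref{prop:rough}.

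Take $\varphi=1$ in~\eqref{eq:trace}. In view of~\eqref{eq:mass} and $\sum_nm_n=a$, we obtain~\eqref{eq:energy}. So $\|u(t)\|$ is continuous, and the weakly continuous curve $u$ belongs to $C(\R_+,\Lr)$.

If $u_0^j\to u_0$ strongly, then $a^j\to a$ uniformly on $[0,T]$, and by~\eqref{eq:energy} the same is true of $\|u^j(t)\|\to\|u(t)\|$. For $t_j\to t$ in $[0,T]$, it follows that $u^j(t_j)\rightharpoonup u(t)$ with convergence of the norms, hence strongly. Thus $u^j\to u$ in $C([0,T],\Lr)$. Taking smooth $u_0^j$, we can pass to the limit in~\eqref{eq:damped} in the sense of distributions. The continuous extension is unique by density.
\end{proof}

\section{Long time asymptotics}\label{sec:limit}

We now prove Theorem~\ref{thm:main}. Let $u$ be a solution with $u_0\in\Lr$, and let $u(t_k)\rightharpoonup v_0$ with $t_k\to+\infty$.

\subsection{Weak limit points}

The function $a$ is square integrable by~\eqref{eq:energy} and Lipschitz by~\eqref{eq:lip}, so it tends to $0$ at infinity. By~\eqref{eq:shadow}, $F(t,\tau)\to0$ as $t\to+\infty$, for each $\tau\in\R$. Formula~\eqref{eq:explicit} and Lemma~\ref{lem:weak} give
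\[
\langle v(\tau)|e^{ix}\rangle=F_\tau(v_0)=\lim_{k\to\infty}F(t_k,\tau)=0 .
\]
For an arbitrary $v_0\in\Lr$, the series $F_\tau(v_0)=\sum_nm_ne^{i\tau\nu_n}$ converges absolutely and its frequencies are distinct. So it vanishes identically if and only if every $m_n$ does. By~\eqref{eq:mprop}, this means that $\zeta_n(v_0)\zeta_{n+1}(v_0)=0$ for every $n\ge0$. Point~1 is proved.

\subsection{Convergence of the actions and strong compactness}

We use L\'evy's continuity theorem~\cite[Section 26]{Bi} in the following form. If the Fourier transforms of finite positive measures $\mu_t$ on $\R$ converge pointwise, as $t\to+\infty$, to a function which is continuous at $0$, then there is a finite positive measure $\mu$ such that $\int\varphi\d\mu_t\to\int\varphi\d\mu$ for every bounded continuous $\varphi$.

\begin{prop}\label{prop:levy}
There is a finite positive measure $\mu$ on $\R$ such that $\int\varphi\,\xi_{u(t)}\to\int\varphi\d\mu$ as $t\to+\infty$, for every bounded continuous function $\varphi$.
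\end{prop}

\begin{proof}
Extend $a$ by zero to negative times. We use~\eqref{eq:shadow} and Minkowski's inequality where $t+\tau\ge0$, and the bound $|F|\le R$ where $t+\tau<0$. This gives
\[
\|F(\cdot,\tau)-a(\cdot+\tau)\|_{L^2(\R_+)}\le\alpha(1+2R|\tau|)\,|\tau|\,\|a\|_{L^2(\R)}+R|\tau|^{1/2}.
\]
Hence $F(\cdot,\tau)\in L^2(\R_+)$ for every $\tau$. Translations being continuous in $L^2(\R)$, we also see that $F(\cdot,\tau)\to a=F(\cdot,0)$ in $L^2(\R_+)$ as $\tau\to0$.

Now take $\varphi(\nu)=e^{i\tau\nu}$ in~\eqref{eq:trace}. By~\eqref{eq:F},
\[
\int_\R e^{i\tau\nu}\xi_{u(t)}(\nu)\d\nu=\int_\R e^{i\tau\nu}\xi_{u_0}(\nu)\d\nu-\alpha\int_0^t\Big(\overline{a(t')}\,F(t',\tau)+a(t')\,\overline{F(t',-\tau)}\Big)\d t' .
\]
By the Cauchy--Schwarz inequality, the right-hand side converges as $t\to+\infty$ for every $\tau$, and its limit is continuous at $\tau=0$. L\'evy's theorem applies to $\mu_t=\xi_{u(t)}\d\nu$.
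\end{proof}

Testing against $\varphi\in C_c(\R)$ along $(t_k)$ and using Lemma~\ref{lem:weak}, we find that
\[
\xi_{v_0}\d\nu=\mu .
\]
The right-hand side does not depend on the limit point $v_0$. Neither, therefore, do the actions of $v_0$, which is point~2. Testing against $\varphi=1$ and using~\eqref{eq:mass}, we get
\[
\|u(t_k)\|^2=\int_\R\xi_{u(t_k)}\longrightarrow\mu(\R)=\int_\R\xi_{v_0}=\|v_0\|^2 .
\]
Together with the weak convergence, this gives point~3 and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Higher-order Sobolev norms}\label{sec:Hs}

The moments of $\xi_u$ are governed by the regularity of its Fourier transform at the origin. We therefore estimate a fourth difference of this transform. It suffices to prove Theorem~\ref{thm:Hs} for smooth solutions, with a bound which is uniform on bounded sets of $H^s$. The general case then follows by Fourier truncation and weak lower semicontinuity of the norm. So let $u$ be smooth.

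\subsection{A second order expansion}

We write $\Lambda=\Lambda_{u(t)}$ and $\psi=S^*\Pi u(t)$. Since $S^*\Pi g=\frac\alpha2a\un$, formula~\eqref{eq:dF} gives
\[
G(t,\tau)=\frac\alpha2a\,\langle e^{i\tau\Lambda}\un|\un\rangle-2i\int_0^\tau\big\langle\psi\,\big|\,e^{-i\sigma\Lambda}T_ge^{-i(\tau-\sigma)\Lambda}\un\big\rangle\d\sigma .
\]
By~\eqref{eq:graph}, $\|\Lambda\un\|\le C$ and $\|\Lambda T_g\un\|\le C|a|$. Hence $\langle e^{i\tau\Lambda}\un|\un\rangle=1+i\tau+O(\tau^2)$, and the integrand equals $\langle\psi|T_g\un\rangle+O(|\tau||a|)$. Thus
\[
G(t,\tau)=\frac\alpha2a(t)+\tau G_1(t)+O(\tau^2|a(t)|),\qquad G_1:=\frac{i\alpha}2a-2i\langle\psi|T_g\un\rangle=O(|a|).
\]
Define
\[
p(t):=\frac\alpha2\int_0^ta(t')\d t',\qquad q(t):=\int_0^t(t-t')G_1(t')\d t',\qquad A:=a+p+q .
\]
Inserting the expansion of $G$ in~\eqref{eq:transport}, we obtain
\begin{equation}\label{eq:second}
F(t,\tau)=A(t+\tau)-\big[p(t)+q(t)+\tau q'(t)\big]+O\Big(\tau^2\Big|\int_t^{t+\tau}|a|\Big|\Big).
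\end{equation}
The term in brackets is affine in $\tau$, so it disappears from second differences.

\subsection{Almost monotone functionals}

For $0<h\le1$, let $\varphi_h(\nu)=2-2\cos(h\nu)$ and $E_h(t)=\int_\R\varphi_h^2\,\xi_{u(t)}$.

\begin{lem}\label{lem:Eh}
Let $0\le\theta<1$, and suppose that $N:=1+\sup_{t\ge0}\|u(t)\|_{H^\theta}$ is finite. Then, for all $T\ge0$ and $0<h\le1$,
\[
E_h(T)\le E_h(0)+CNh^{2+\theta}.
\]
\end{lem}

\begin{proof}
For $k=1,2$, set $M_k(t)=\sum_n\varphi_h(\nu_n)^km_n$. By~\eqref{eq:trace},
\[
E_h(T)-E_h(0)=-2\alpha\Re\int_0^T\overline a\,M_2\d t .
\]
We have $\varphi_h(\nu)^k\le C|h\nu|^{1+\theta}$, and $\||\Lambda|^\theta\psi\|\le C\|\psi\|_{H^\theta}$ by~\eqref{eq:graph} and interpolation. So~\eqref{eq:m} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Mbound}
|M_k|\le Ch^{1+\theta}\,\||\Lambda|^\theta\psi\|\,\|\Lambda\un\|\le CNh^{1+\theta}.
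\end{equation}
The times $t\le2h$ thus contribute $O(Nh^{2+\theta})$, and we may assume that $T\ge2h$.

Let $\delta f(t)=2f(t)-f(t+h)-f(t-h)$. Let $\rho(t)=\int_{t-2h}^{t+2h}|a|$, with $a$ extended by zero, so that $\rho\le Ch$ and $\|\rho\|_{L^2}\le Ch$. By~\eqref{eq:F}, $M_k(t)$ is the value of $\delta^k[F(t,\cdot)]$ at $\tau=0$. Hence~\eqref{eq:second} yields
\[
M_k(t)=\delta^kA(t)+O(h^2\rho(t)),\qquad t\ge kh .
\]
In particular $|\delta A|\le CNh^{1+\theta}$ on $[h,\infty)$, by~\eqref{eq:Mbound}. Therefore
\[
\int_{2h}^T\overline a\,M_2=\int_{2h}^T\overline a\,\delta^2A+O(h^3)=\int_{2h}^T\overline{\delta a}\,\delta A+O(Nh^{2+\theta}).
\]
For the last step, note that $\overline a\,\delta^2A-\overline{\delta a}\,\delta A=W(t)-W(t-h)$, where
\[
W(t)=\overline{a(t+h)}\,\delta A(t)-\overline{a(t)}\,\delta A(t+h)=O(Nh^{1+\theta}).
\]

Finally, $A=a+p+q$ and $\delta a=\frac2\alpha(\delta p)'$, so
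\begin{align*}
\Re\int_{2h}^T\overline{\delta a}\,\delta A
&=\int_{2h}^T\big(|\delta a|^2+\Re(\overline{\delta a}\,\delta q)\big)+\frac1\alpha\Big[|\delta p|^2\Big]_{2h}^T\\
&\ge-\frac14\int_{2h}^T|\delta q|^2-\frac1\alpha|\delta p(2h)|^2 .
\end{align*}
We have $|\delta q|\le Ch\rho$ because $|q''|\le C|a|$, and $|\delta p|\le Ch^2$ because $|p''|\le C$ by~\eqref{eq:lip}. The right-hand side is thus at least $-Ch^4$, and the lemma follows.
\end{proof}

\subsection{The bound for \texorpdfstring{$s<\frac32$}{s<3/2}}

We need one more fact about the Birkhoff map~\cite[Proposition 5]{GKT}. For $s\ge0$, a subset of $\Lr$ is bounded in $H^s$ if and only if $\sum_kk^{1+2s}\gamma_k$ is bounded on it.

\begin{proof}[Proof of Theorem~\ref{thm:Hs}]
The case $s=0$ is~\eqref{eq:energy}. For $0<s<\frac32$, the change of variable $y=h|\nu|$ shows that
\[
w_s(\nu):=1+\int_0^1\varphi_h(\nu)^2\,\frac{\mathrm dh}{h^{1+2s}}\simeq(1+|\nu|)^{2s}.
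\]
Since $0\le2n+1-\nu_n\le R^2$, it follows from (L1) that
\[
\int_\R w_s\,\xi_u\simeq\sum_{n\ge0}(1+n)^{2s}\sum_{k>n}\gamma_k\simeq\sum_{k\ge1}k^{1+2s}\gamma_k .
\]
Integrate Lemma~\ref{lem:Eh} against $h^{-1-2s}\,\mathrm dh$, and add the inequality $\int\xi_{u(T)}\le\int\xi_{u_0}$. If $2s<2+\theta$, we get
\[
\sum_{k\ge1}k^{1+2s}\gamma_k(u(T))\le C\sum_{k\ge1}k^{1+2s}\gamma_k(u_0)+CN,\qquad T\ge0 .
\]
The choice $\theta=0$, for which $N\le1+R$, proves the theorem for $s<1$. For $1\le s<\frac32$, choose $\theta\in(2s-2,1)$. The first case bounds $N$ in terms of $\|u_0\|_{H^s}$, and the same inequality concludes the proof.
\end{proof}

\end{document}
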